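\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\hin}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\title{A short proof of the optimal Liouville theorem for the\\ Lane--Emden equation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Sun and Wang proved that $-\Delta_pu=u^\alpha$ has no positive solution on a complete manifold with nonnegative Ricci curvature, for every $p>1$ and every $\alpha$ below the Sobolev critical exponent. We give a short proof of this theorem in its whole range. One integration by parts shows that a solution produces a Hardy-type inequality whose exponent exceeds the dimension, and Bishop's volume bound rules this out. Beyond the standard local regularity of solutions, the proof needs no Sobolev or Harnack inequality, no iteration and no gradient estimate.
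\end{abstract}

\section{Introduction}

The subject of this note is the Lane--Emden equation
\begin{equation}\label{eq:LE}
-\Delta_pu=u^{\alpha},\qquad p>1,\quad \alpha\in\mathbb R,
\end{equation}
on an $n$-dimensional Riemannian manifold, where $\Delta_pu=\Div(\abs{\nabla u}^{p-2}\nabla u)$. Its critical exponent is
\[
p_s=\frac{np}{n-p}-1\quad\text{if }p<n,\qquad\qquad p_s=+\infty\quad\text{if }p\geq n.
\]

In $\mathbb R^n$, positive solutions were excluded by Gidas and Spruck \cite{GS} for $p=2$ and $1\leq\alpha<p_s$, and by Serrin and Zou \cite{SZ} for $1<p<n$ and $0<\alpha<p_s$. The upper bound is sharp: when $p<n$ and $\alpha=p_s$, a constant multiple of
\[
\left(1+\abs{x}^{\frac{p}{p-1}}\right)^{-\frac{n-p}{p}}
\]
solves \eqref{eq:LE}.

For $p=2$, Gidas and Spruck also treated complete manifolds with $\Ric\geq0$. Other proofs of that case are due to Lu \cite{Lu}, Wu \cite{Wu}, and Ciraolo, Farina and Polvara \cite{CFP}. For general $p$, He, Wang and Wei \cite{HWW} reached the range $\alpha<\frac{(n+3)(p-1)}{n-1}$, and He, Sun and Wang \cite{HSW} then settled the full range $\alpha<p_s$. Their proof divides into several cases. It combines a logarithmic gradient estimate obtained by Moser iteration, an integral estimate that requires second-order regularity across the critical set of $u$, and a weak Harnack inequality that is uniform on large balls.

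More recent proofs deduce the theorem from local pointwise estimates. Sun, Wang and Zhang \cite{SWZ} use Morrey--Sobolev and weak Harnack inequalities together with Moser iteration. Hao and Wang \cite{HW}, for $\alpha\geq0$, use a local maximum principle that rests on the Sobolev inequality. Han, Sun, Wang and Zhang \cite{HSWZ} use weighted integral estimates followed by De Giorgi--Nash--Moser iteration. Like \cite{HSW}, these papers also contain gradient bounds and results for more general nonlinearities, which we do not address.

\medskip
\emph{Our aim is to show that the optimal Liouville theorem for \eqref{eq:LE} follows directly from the Bochner formula, the divergence theorem and the bound $\Vol(B_R)\leq C_nR^n$.}

\section{Main results and ideas of proof}

Manifolds are smooth, connected and without boundary.

\begin{defn}
A \emph{positive weak solution} of \eqref{eq:LE} on $M$ is a function $u\in W^{1,p}_{loc}(M)\cap L^\infty_{loc}(M)$ such that $u>0$ almost everywhere, $u^\alpha\in L^1_{loc}(M)$, and
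\begin{equation}\label{eq:weak}
\int_M\abs{\nabla u}^{p-2}\hin{\nabla u}{\nabla\phi}=\int_Mu^\alpha\phi\qquad\text{for all }\phi\in C_0^\infty(M).
\end{equation}
\end{defn}

The following is \cite[Theorem 2.1]{HSW}.

\begin{theorem}\label{thm:main}
Suppose that $M^n$ is complete with $\Ric\geq0$, that $p>1$, and that $-\infty<\alpha<p_s$. Then \eqref{eq:LE} has no positive weak solution on $M$.
\end{theorem}

We quote two classical facts.
\begin{description}
\item[Fact 1.] A positive weak solution has a representative that is $C^1$, positive everywhere, and smooth on the open set $\Omega=\{\nabla u\neq0\}$.
\item[Fact 2.] If $M^n$ is complete and $\Ric\geq0$, then $\Vol(B_R)\leq C_nR^n$ for every geodesic ball $B_R$.
\end{description}
Fact 2 is Bishop's theorem \cite[Chapter 7]{Pe}. Fact 1 is Euclidean regularity theory read in coordinate charts. Indeed, a positive supersolution is locally bounded away from zero \cite{Tr}, so $u^\alpha$ is locally bounded. Then $u\in C^1$ by \cite{DB,To}, and $u$ is smooth in $\Omega$ because the equation is locally uniformly elliptic there. In particular, \eqref{eq:weak} extends to Lipschitz functions $\phi$ with compact support.

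Theorem \ref{thm:main} will follow at once from Fact 2 and the next inequality, for which completeness is not needed.

\begin{theorem}\label{thm:hardy}
Let $p>1$ and $\alpha<p_s$. There are constants $\gamma>n$ and $C>0$, depending only on $n,p,\alpha$, with the following property. If $u$ is a positive weak solution of \eqref{eq:LE} on a manifold $M^n$ with $\Ric\geq0$, then
\begin{equation}\label{eq:hardy}
\int_{\Omega}u^{\frac{\gamma(\alpha+1-p)}{p}}\eta^\gamma\leq C\int_M\abs{\nabla\eta}^\gamma
\end{equation}
for every Lipschitz function $\eta\geq0$ with compact support in $M$.
\end{theorem}

The idea is to find a vector field $Y$ and a positive function $G$ such that
\begin{equation}\label{eq:idea}
\Div Y\geq cG,\qquad \abs{Y}\leq CG^{1-1/\gamma},\qquad\gamma>n.
\end{equation}
Integrating against $\eta^\gamma$ then gives $\int G\eta^\gamma\leq C\int\abs{\nabla\eta}^\gamma$. If $\alpha\leq p-1$ or $p\geq n$, one can take $Y=-u^{-\beta}\abs{\nabla u}^{p-2}\nabla u$. This is the familiar test function method of Mitidieri and Pohozaev \cite{MP}. In the remaining range we regard $\alpha$ as the critical exponent of a real dimension $m>n$, and we multiply the Obata-type vector field of that dimension by a power of the associated $P$-function.

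The ingredients of this construction are known. The vector field method goes back to Obata \cite{Ob} and was developed for \eqref{eq:LE} in \cite{GS,SZ}. The closest earlier argument is that of Ciraolo, Farina and Polvara \cite{CFP}, who use the dimension $m$ and the $P$-function when $p=2$. Powers of the $P$-function serve as weights for the critical equation in the work of Ou \cite{Ou}, V\'etois \cite{Ve}, and Sun and Wang \cite{SW}, and Lemma \ref{lem:kato} is a Kato-type inequality of the kind used there and in \cite{HSW}. An auxiliary dimension and related weights also appear in \cite{HSWZ}.

What we add is the choice of the power. Scaling singles out one power for which \eqref{eq:idea} can hold, and we observe that the Kato inequality allows this power for every subcritical $\alpha$. As a result, no integral of $u$ is left on the right of \eqref{eq:hardy} to be estimated. A further one-line inequality, \eqref{eq:Y3}, lets us cut off the critical set of $u$ without knowing its measure or the behavior of $\nabla^2u$ near it.

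Section \ref{sec:basic} constructs the vector field, and Section \ref{sec:integral} proves Theorem \ref{thm:hardy}. Theorem \ref{thm:main} is deduced in Section \ref{sec:liouville}. The letters $c$ and $C$ denote positive constants depending only on $n,p,\alpha$.

\section{Basic formulas and inequalities}\label{sec:basic}

In this section $u$ is a positive weak solution, $\Ric\geq0$, and
\begin{equation}\label{eq:range}
1<p<n,\qquad p-1<\alpha<p_s.
\end{equation}
Define $m>p$ by $\alpha+1=\frac{mp}{m-p}$. Since $\frac{mp}{m-p}$ decreases in $m$, the condition $\alpha<p_s$ says that $m>n$. In particular $m>2$. Put
\[
k=\frac{m-p}{p}=\frac{p}{\alpha+1-p},\qquad a=\frac{m(p-1)}{p},\qquad b=k^{1-p},
\]
and
\[
v=u^{-1/k},\qquad F=\abs{\nabla v}^p,\qquad W=\abs{\nabla v}^{p-2}\nabla v,\qquad P=\frac{aF+b}{v}.
\]
The function $P$ is positive and continuous on $M$, and $\Omega=\{F>0\}$. All computations in this section take place in $\Omega$, where everything is smooth. We have $\abs{\nabla u}^{p-2}\nabla u=-k^{p-1}v^{-a}W$ and $u^\alpha=v^{-a-1}$, so \eqref{eq:LE} becomes
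\begin{equation}\label{eq:divW}
\Div W=P.
\end{equation}

Take a local orthonormal frame with $e_1=\nabla v/\abs{\nabla v}$. Write $v_{ij}=\nabla^2v(e_i,e_j)$, $T=\nabla W$ and $T_{ij}=\hin{\nabla_{e_j}W}{e_i}$. Differentiating $W$ gives
\begin{equation}\label{eq:T}
T_{1j}=(p-1)\abs{\nabla v}^{p-2}v_{1j},\qquad T_{ij}=\abs{\nabla v}^{p-2}v_{ij}\quad(i\geq2).
\end{equation}
Thus $T_{1j}=(p-1)T_{j1}$ for $j\geq2$, and the block $(T_{ij})_{i,j\geq2}$ is symmetric. By \eqref{eq:divW}, this block has trace $H:=P-T_{11}$. Set
\[
\xi=\nabla_{e_1}W-\frac Pm e_1,\qquad Z=\nabla_WW-\frac PmW=\abs{\nabla v}^{p-1}\xi.
\]
The components of $\xi$ are $\xi_1=T_{11}-P/m$ and $\xi_j=T_{j1}$ for $j\geq2$. Finally, let
\[
N=\xi_1^2+(p-1)\sum_{j\geq2}\xi_j^2,\qquad D=\tr(T^2)-\frac{P^2}{m}.
\]

\begin{lem}\label{lem:identity}
We have
\begin{equation}\label{eq:first}
\hin{\nabla v}{Z}=F\xi_1,\qquad v\hin{\nabla P}{Z}=mFN,
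\end{equation}
and
\begin{equation}\label{eq:second}
\Div\left(v^{1-m}Z\right)=v^{1-m}\left(D+\Ric(W,W)\right).
\end{equation}
\end{lem}

\begin{proof}
The first formula in \eqref{eq:first} is immediate. Differentiating $vP=aF+b$ gives
\begin{equation}\label{eq:gradP}
v\nabla P+P\nabla v=a\nabla F.
\end{equation}
By \eqref{eq:T}, $a\,e_j(F)=ap\abs{\nabla v}^{p-1}v_{1j}=m\abs{\nabla v}T_{1j}$. Therefore
\[
v\nabla P=m\abs{\nabla v}\Big(\xi_1e_1+(p-1)\sum_{j\geq2}\xi_je_j\Big).
\]
Pairing with $Z$ gives the second formula in \eqref{eq:first}. Pairing with $W$ gives
\[
v\hin{\nabla P}{W}=mF\xi_1=m\hin{\nabla v}{Z}.
\]
Next, commuting derivatives in $\nabla_i(W^j\nabla_jW^i)$ gives the Bochner formula
\[
\Div(\nabla_WW)=\tr(T^2)+\hin{\nabla\Div W}{W}+\Ric(W,W).
\]
Since $\Div W=P$ and $\Div(PW)=P^2+\hin{\nabla P}{W}$, we obtain
\[
\Div Z=D+\Ric(W,W)+\frac{m-1}{m}\hin{\nabla P}{W}=D+\Ric(W,W)+\frac{m-1}{v}\hin{\nabla v}{Z},
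\]
which is \eqref{eq:second}.
\end{proof}

The next lemma is where subcriticality enters.

\begin{lem}\label{lem:kato}
With $\delta=\frac1{n-1}-\frac1{m-1}>0$, we have
\[
D\geq\frac{m}{m-1}N+\delta H^2.
\]
\end{lem}

\begin{proof}
By \eqref{eq:T} and the Cauchy--Schwarz inequality,
\[
\tr(T^2)=T_{11}^2+2(p-1)\sum_{j\geq2}\xi_j^2+\sum_{i,j\geq2}T_{ij}^2\geq T_{11}^2+2(p-1)\sum_{j\geq2}\xi_j^2+\frac{H^2}{n-1}.
\]
Now use $2\geq\frac m{m-1}$ and the identity
\[
T_{11}^2+\frac{(P-T_{11})^2}{m-1}-\frac{P^2}{m}=\frac{m}{m-1}\Big(T_{11}-\frac Pm\Big)^2.\qedhere
\]
\end{proof}

We now choose the weight. Let
\begin{equation}\label{eq:gamma}
\kappa=\frac{m-1}{p-1},\qquad \gamma=p\kappa=m+\frac{m-p}{p-1}>m>n,\qquad\rho=v^{1-m}P^{\kappa-2},
\end{equation}
and define
\[
Y=\rho Z,\qquad G=\rho\left(P^2+\abs{\xi}^2\right).
\]

\begin{lem}\label{lem:Y}
In $\Omega$ we have
\begin{align}
\Div Y&\geq cG,\label{eq:Y1}\\
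\abs{Y}&\leq CG^{1-1/\gamma},\label{eq:Y2}\\
\hin{Y}{\nabla F}&\geq-C\rho P^2F.\label{eq:Y3}
\end{align}
\end{lem}

\begin{proof}
Lemma \ref{lem:identity} gives
\[
\Div Y=\rho\left(D+\Ric(W,W)+(\kappa-2)\frac{mF}{vP}N\right).
\]
Since $aF\leq vP$ and $(\kappa-1)^2\geq0$, we have
\[
0\leq\frac{mF}{vP}\leq\frac{p}{p-1},\qquad\kappa-2\geq-\frac1\kappa=-\frac{p-1}{m-1}.
\]
So the last term in the bracket is at least $-\frac{p}{m-1}N$. By Lemma \ref{lem:kato} and $\Ric\geq0$,
\[
\Div Y\geq\rho\left(\frac{m-p}{m-1}N+\delta H^2\right).
\]
This proves \eqref{eq:Y1}, because $N\geq\min\{1,p-1\}\abs{\xi}^2$ and $P=\frac{m}{m-1}(\xi_1+H)$.

For \eqref{eq:Y2}, note that \eqref{eq:gamma} gives $\rho^{1/\gamma}(vP)^{1-1/p}=P^{1-2/\gamma}$. Using $aF\leq vP$ again, and $\gamma>2$, we get
\[
\abs{Y}=\rho F^{1-1/p}\abs{\xi}\leq C\rho^{1-1/\gamma}P^{1-2/\gamma}\abs{\xi}\leq C\rho^{1-1/\gamma}\left(P^2+\abs{\xi}^2\right)^{1-1/\gamma}.
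\]

Finally, \eqref{eq:gradP} and \eqref{eq:first} yield
\[
a\hin{Z}{\nabla F}=F(mN+P\xi_1)\geq F(m\xi_1^2+P\xi_1)\geq-\frac{FP^2}{4m},
\]
and \eqref{eq:Y3} follows.
\end{proof}

\section{Integral estimates}\label{sec:integral}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
There are two cases.

\medskip
\noindent\textbf{Case 1. $\alpha\leq p-1$ or $p\geq n$.}

Choose $\gamma>\max\{n,p\}$ such that
\[
\beta:=p-1+\frac{(\gamma-p)(p-1-\alpha)}{p}>0.
\]
If $\alpha\leq p-1$, then $\gamma=n+p$ will do. If $p\geq n$, take $\gamma$ slightly larger than $p$. Note that $\alpha-\beta=\gamma(\alpha+1-p)/p$. In this case we put $G=u^{\alpha-\beta}+u^{-\beta-1}\abs{\nabla u}^p$, so that
\[
u^{-\beta}\abs{\nabla u}^{p-1}=\left(u^{-\beta-1}\abs{\nabla u}^p\right)^{1-\frac1p}\left(u^{\alpha-\beta}\right)^{\frac1p-\frac1\gamma}\leq G^{1-1/\gamma}.
\]
Taking $\phi=u^{-\beta}\eta^\gamma$ in \eqref{eq:weak}, we find
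\[
\min\{1,\beta\}\int_MG\eta^\gamma\leq\gamma\int_Mu^{-\beta}\abs{\nabla u}^{p-1}\eta^{\gamma-1}\abs{\nabla\eta}\leq\gamma\int_M(G\eta^\gamma)^{1-1/\gamma}\abs{\nabla\eta}.
\]
H\"older's inequality gives $\int_MG\eta^\gamma\leq C\int_M\abs{\nabla\eta}^\gamma$, which implies \eqref{eq:hardy}.

\medskip
\noindent\textbf{Case 2. $\alpha>p-1$ and $p<n$.}

Now \eqref{eq:range} holds, and we use the notation of Section \ref{sec:basic}. For $\varepsilon>0$ let $\chi_\varepsilon=1-\varepsilon/F$ on $\{F>\varepsilon\}$ and $\chi_\varepsilon=0$ elsewhere. Since $F$ is continuous on $M$ and smooth in $\Omega$, the function $\chi_\varepsilon\eta^\gamma$ is Lipschitz with compact support in $\Omega$. The divergence theorem and Lemma \ref{lem:Y} give
\begin{align*}
c\int_\Omega G\chi_\varepsilon\eta^\gamma
&\leq-\gamma\int_\Omega\chi_\varepsilon\eta^{\gamma-1}\hin{Y}{\nabla\eta}-\int_{\{F>\varepsilon\}}\frac{\varepsilon}{F^2}\hin{Y}{\nabla F}\eta^\gamma\\
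&\leq C\int_\Omega\chi_\varepsilon(G\eta^\gamma)^{1-1/\gamma}\abs{\nabla\eta}+C\int_{\{F>\varepsilon\}}\frac{\varepsilon}{F}\,\rho P^2\eta^\gamma.
\end{align*}
All these integrals are finite. By Young's inequality and $0\leq\chi_\varepsilon\leq1$,
\[
\int_\Omega G\chi_\varepsilon\eta^\gamma\leq C\int_M\abs{\nabla\eta}^\gamma+C\int_{\{F>\varepsilon\}}\frac{\varepsilon}{F}\,\rho P^2\eta^\gamma.
\]
Let $\varepsilon\downarrow0$. The function $\rho P^2=v^{1-m}P^\kappa$ is continuous on all of $M$, while $(\varepsilon/F)\mathbf 1_{\{F>\varepsilon\}}$ is bounded by $1$ and tends to $0$ pointwise. Hence the last integral tends to $0$ by dominated convergence. Since $\chi_\varepsilon\uparrow1$ in $\Omega$, monotone convergence gives
\[
\int_\Omega G\eta^\gamma\leq C\int_M\abs{\nabla\eta}^\gamma.
\]
Finally, $P\geq b/v$ and $m-1+\kappa=\gamma$, so
\[
G\geq v^{1-m}P^\kappa\geq b^\kappa v^{-\gamma}=b^\kappa u^{\frac{\gamma(\alpha+1-p)}{p}}.
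\]
This proves \eqref{eq:hardy}.
\end{proof}

\section{The Liouville theorem}\label{sec:liouville}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $u$ is a positive weak solution. Fix $o\in M$ and let
\[
\eta=\min\left\{1,\left(2-\frac{d(o,\cdot)}{R}\right)^+\right\},
\]
which has compact support because $M$ is complete. Theorem \ref{thm:hardy} and Fact 2 give
\[
\int_{\Omega\cap B_R(o)}u^{\frac{\gamma(\alpha+1-p)}{p}}\leq CR^{-\gamma}\Vol\left(B_{2R}(o)\right)\leq CR^{n-\gamma}.
\]
Since $\gamma>n$, the right side tends to $0$ as $R\to\infty$. The integrand is positive, so the open set $\Omega$ has measure zero and is therefore empty. Thus $u$ is a positive constant, which contradicts \eqref{eq:weak}.
\end{proof}

\begin{rem}
At $\alpha=p_s$ we have $m=n$, so $\delta=0$ in Lemma \ref{lem:kato} and the term $\rho P^2$ is lost from \eqref{eq:Y1}. This is unavoidable: for the Euclidean solution in the Introduction, $P$ is constant and $Y\equiv0$.
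\end{rem}

\end{document}
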